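# Deep holes and error distances of Reed–Solomon codes on arbitrary evaluation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be large. Consider a Reed–Solomon code on any set of at least $q^{1/2+\varepsilon}$ points, with dimension at least $C\log q$ and redundancy at least $C$. We prove that every word at or near the maximal distance from the code is a codeword plus a rational function of small degree, apart from its values at the poles. The exponent $1/2$ is best possible. For codes of length greater than $q/2+1$ we classify the deep holes, and this length bound is also best possible. For the standard code on $\mathbb F_q^*$ we remove the restrictions on degree and dimension in the theorem of Cafure, Matera and Privitelli. This proves the Wu–Hong conjecture, with its known exceptions, for all large $q$.

## 1. Introduction

Let $F=\mathbb F_q$ and let $V_d$ be the space of forms of degree $d$ in $F[X,Y]$. We evaluate forms on $\mathbb P^1=F\cup\{\infty\}$ at the vectors $(x,1)$ and $(1,0)$. Put $\ell_x=X-xY$, $\ell_\infty=Y$ and $P_T=\prod_{x\in T}\ell_x$. For $D\subseteq\mathbb P^1$ with $|D|=n$, let
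$$\mathrm{RS}(D,k)=\{(g(x))_{x\in D}:g\in V_{k-1}\},\qquad r=n-k.$$
The *excess* of a word $u\in F^D$ is
$$\operatorname{ex}(u)=r-\operatorname{dist}(u,\mathrm{RS}(D,k))\ge0.$$
A *deep hole* is a word at maximal distance from the code. If $D\ne\mathbb P^1$, the deep holes are the words of excess $0$.

The *standard* deep holes are the words $H/\ell_a$ with $a\notin D$, $H\in V_k$ and $H(a)\neq0$. For $D\subseteq F$ they are $\lambda x^k+g(x)$ and $\lambda/(x-a)+g(x)$, where $\lambda\ne0$, $a\in F\setminus D$ and $\deg g<k$.

### Previous results

* **The set $D=F^*$.** Cafure, Matera and Privitelli [3], improving [6, 13], showed that no polynomial of degree $k+d$ with $d\ge3$ is a deep hole if $q>\max\{(k+1)^2,14d^{2+\epsilon}\}$ and $k\ge(2/\epsilon+1)d$, where $0<\epsilon<1$. Wu and Hong [20] conjectured that all deep holes are standard.
* **The set $D=F$.** The corresponding Cheng–Murray conjecture [6] was proved in 2026, by Chen and Huang [5] for $q>19683$ and by Fang [8] for all $q$. See also Fan [7].
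* **Arbitrary $D$.** Deep holes are classified for $k\ge\lfloor(q-1)/2\rfloor$, by Seroussi–Roth [16], Zhuang–Cheng–Li [23] and Kaipa [12]. For large $q$, Storme and Szőnyi [18] cover $n>q/2+1$ with $5\le r\le0.09q+O(1)$. All these results need $k$ to be linear in $q$.
* **Smaller distances.** Character sums give the error distance, under suitable conditions, for words already known to be polynomials or rational functions whose degree exceeds $k$ by less than about $\sqrt q$ [9, 13, 22]. For $D=\mathbb P^1$, Zhang, Wan and Kaipa [21] constructed families of deep holes and classified all deep holes for $r\le4$.

### New results

The *rank* $\rho(u)$ is the least $\rho$ for which there are $0\ne B\in V_\rho$ and $H\in V_{k+\rho-1}$ with
$$B(x)u(x)=H(x)\qquad(x\in D).$$
This is the Welch–Berlekamp equation, so the rank is computable by linear algebra. We call $B$ the *denominator* of $u$. It is unique up to a scalar if $2\rho\le r$, by Lemma 5(a) below.

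**Theorem 1.** For each $0<\varepsilon<1/2$ there is a constant $C=C(\varepsilon)$ with the following property. Let $j\ge1$ be an integer, let $D\subseteq\mathbb P^1$ be arbitrary, and suppose that
$$q\ge C,\qquad n\ge jq^{1/2+\varepsilon},\qquad k\ge Cj\log q,\qquad r\ge Cj.\tag{H}$$
Then every word of rank at least $j+2$ is at distance at most $n-k-j$ from $\mathrm{RS}(D,k)$. If $D\subseteq F$, this applies to every polynomial $f$ with $k+j+1\le\deg f\le n-j-2$.

Taking $j=1$, every word of excess $0$ has rank at most $2$. For longer codes the distance is determined exactly.

**Theorem 2.** Assume (H), with $C(\varepsilon)$ large enough, and $n\ge(1/2+\varepsilon)q$. Then a word is at distance exactly $n-k-j+1$ from $\mathrm{RS}(D,k)$ if and only if it has rank $j$ and its denominator does not divide $P_D$.

For example, let $D=\mathbb P^1$, with $q$ large and $C\log q\le k\le q-C$ for a suitable absolute constant $C$. The cases $j=1,2$ show that the deep holes are exactly the words of rank $2$ whose denominator is irreducible or has a double root.

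**Theorem 3.** There is an absolute constant $C$ such that, for $q\ge C$ and $r\ge5$, every word of excess $0$ is a standard deep hole in each of the following cases:

1. $n>q/2+1$ and $k\ge C\log q$;
2. $n\ge q-\sqrt q/5$, with $k\ge2$ if $q$ is odd and $k\ge3$ if $q$ is even.

**Corollary 4.** Let $q$ be sufficiently large and $2\le k\le q-3$. If $q$ is even, assume $k\notin\{2,q-4\}$. Then the deep holes of $\mathrm{RS}(F^*,k)$ are exactly the words $\lambda x^k+g$ and $\lambda x^{q-2}+g$ with $\lambda\ne0$ and $\deg g<k$.

The corollary follows from Theorem 3(2) when $r\ge5$, and from [12, Theorem 1] when $r\le4$. The two excluded cases do have further deep holes, which come from hyperovals and from the nucleus of a conic [12]. In the other cases the conclusion of [3] holds for every degree strictly between $k$ and $q-2$, whereas [3] needs $3d<k<\sqrt q$.

Section 7 shows that the exponent $1/2$ and the bound $q/2+1$ are optimal. The constants are effective but I have not computed them, so the results say nothing about small fields. I do not know whether the factor $\log q$ is necessary.

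### Method

Several ingredients have precedents. Contraction of syndromes is used in [5, 8, 16]. The idea that a small subset can block all extensions of an arc appears in [1, 17]. Dirichlet characters are used for words of small degree in [13, 22].

The main new step is Lemma 8. It finds $O(j\log q)$ points of $D$ that deal with all syndromes of large rank at once.

**Conventions.** In Sections 3–5 we fix $\varepsilon$, put $\delta=\varepsilon/2<1/4$, assume $n\ge jq^{1/2+2\delta}$, and take $q$ large in terms of $\varepsilon$. In particular $j\le2q^{1/2-2\delta}$. Implied constants depend only on $\varepsilon$, and $o(1)$ terms are uniform as $q\to\infty$. We fix a nontrivial additive character $\psi$ of $F$.

## 2. Syndromes and rank

A *functional of degree $d$* is a linear map $L:V_d\to F$. For $P\in V_e$, the *contraction* $PL$ is the functional $Q\mapsto L(PQ)$ of degree $d-e$. We set $PL=0$ if $e>d$.

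Let $\rho(L)$ be the least degree of a nonzero form $B$ with $BL=0$, and call such a $B$ a *minimal annihilator*. The definition and a dimension count give
$$\rho(L)-\deg P\le\rho(PL)\le\rho(L)\quad(P\ne0),\qquad d\ge2\rho(L)-2.$$

There are $v_x\in F^*$ with $\sum_{x\in D}v_xH(x)=0$ for all $H\in V_{n-2}$. With these weights, $\mathrm{RS}(D,i)$ and $\mathrm{RS}(D,n-i)$ are orthogonal complements. The *syndrome* of $u$ is the functional
$$L_u(P)=\sum_{x\in D}v_xu(x)P(x)\qquad(P\in V_{r-1}).$$
Every functional of degree $r-1$ is a syndrome.

For $B\in V_e$ with $e\le r$, we have $BL_u=0$ if and only if $Bu\in\mathrm{RS}(D,k+e)$. Hence $\rho(u)=\rho(L_u)$. If $T\subseteq D$ and $P_Tu=H$ on $D$, then $P_T$ divides $H$. So $P_TL_u=0$ says that $u$ agrees with a codeword outside $T$. Therefore
$$\operatorname{ex}(u)\ge j\iff P_TL_u=0\ \text{ for some }T\subseteq D\text{ with }|T|=r-j.\tag{1}$$

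The next lemma is classical apolarity, going back to Sylvester.

**Lemma 5.** Let $L$ have degree $d$, rank $\rho$ and minimal annihilator $B$.

(a) If $PL=0$ and $\rho+\deg P\le d+1$, then $B\mid P$.

(b) If $2\rho\le d+1$ and $B(x)\ne0$, then $\rho(\ell_xL)=\rho$.

(c) If $d=2a$, the bilinear form $L(PQ)$ on $V_a$ has rank $\rho$.

*Proof.* (a) Write $B=gB_0$ and $P=gP_0$ with $B_0,P_0$ coprime. The ideal $(B_0,P_0)$ contains all forms of degree at least $\deg B_0+\deg P_0-1$. In particular it contains $V_{d-\deg g}$. So $gL=0$, and minimality gives $\deg g=\rho$.

(b) If $Q\ell_xL=0$ with $0\ne Q\in V_{\rho-1}$, then (a) makes $B$ proportional to $Q\ell_x$. This contradicts $B(x)\neq0$.

(c) Since $\rho\le a+1$, part (a) shows that the kernel is $BV_{a-\rho}$. This space has dimension $a+1-\rho$. ∎

## 3. An exponential sum

Call a subset of $\mathbb P^1$ *large* if it has at least $q^{1/2+\delta}$ points. For any $N=O(j\log q)$, the set $D$ contains $N$ disjoint large subsets, and $N=o(\sqrt q)$.

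**Lemma 6.** Let $R\ge3/\delta$ be an integer. Let $L$ have degree $d\le\delta\sqrt q/3$ and rank at least $R$. If $x_1,\dots,x_d$ are chosen independently and uniformly from $d$ disjoint large sets, then
$$\bigl|\mathbb E\,\psi(L(\ell_{x_1}\cdots\ell_{x_d}))\bigr|\le2q^{-\delta^2R}.$$

*Proof.* Put $a=R-1$, so that $d\ge2a$. Contract $L$ successively by the first $d-2a$ linear forms, obtaining a functional $L'$ of degree $2a$.

Before each step the degree is at least $2R-1$. By Lemma 5(b), at each step $\min(\rho,R)$ drops with conditional probability at most $Rq^{-1/2-\delta}$, and it drops by at most one. With $w=\lceil\delta R\rceil$, the probability of at least $w$ drops is at most
$$\binom dw\bigl(Rq^{-1/2-\delta}\bigr)^w\le\Bigl(\frac{3d}{\delta q^{1/2+\delta}}\Bigr)^w\le q^{-\delta^2R}.$$
Otherwise $\rho(L')\ge(1-\delta)R$. Fix such an $L'$.

The remaining $2a$ linear forms give two independent products $P,Q\in V_a$. By unique factorization and disjointness, each product is uniform on a set of at least $q^{(1/2+\delta)a}$ forms. By Lemma 5(c) and orthogonality of characters, the matrix $(\psi(L'(PQ)))_{P,Q\in V_a}$ has operator norm $q^{R-\rho(L')/2}$. The conditional expectation therefore has absolute value at most
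$$q^{(1+\delta)R/2-(1/2+\delta)(R-1)}=q^{1/2+\delta-\delta R/2}\le q^{-\delta^2R}.\qquad∎$$

## 4. Words of large rank

Let $M,M'$ be functionals of the same degree. A *relation of degree $e$* is a nonzero pair $(g,g')\in V_e^2$ with $gM+g'M'=0$. Let $\sigma(M,M')$ be the least degree of a relation. For all points $x,y$ and all nonzero pairs $(g,g')\in V_e^2$, the definition gives
$$\sigma(\ell_xM,\ell_yM')\ge\sigma(M,M')-1,\qquad\rho(gM+g'M')\ge\sigma(M,M')-e.\tag{2}$$

Contracting by two different points usually increases $\sigma$.

**Lemma 7.** Put $\sigma=\sigma(M,M')$ and suppose that $\rho(M),\rho(M')\ge2\sigma+2$. There is a set $Z$ of at most $2\sigma$ points such that $\sigma(\ell_xM,\ell_yM')\ge\sigma$ for all $x,y\notin Z$, with strict inequality if $x\ne y$.

*Proof.* Let $(g,g')$ be a relation of degree $\sigma$. Both entries are nonzero, because both ranks exceed $\sigma$. Let $Z$ be the zero set of $gg'$.

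We claim that every relation $(h,h')$ of degree at most $\sigma+1$ is a polynomial multiple of $(g,g')$. The form $gh'-g'h$ annihilates $M$ and has degree at most $2\sigma+1$, so it is zero. Thus $(g,g')=w(g_0,g_0')$ and $(h,h')=w_1(g_0,g_0')$ for some forms $w,w_1$ and coprime forms $g_0,g_0'$.

Put $M_0=g_0M+g_0'M'$. By minimality of $\sigma$, the form $w$ is a minimal annihilator of $M_0$. Also $w_1M_0=0$. Since $\deg M\ge4\sigma+2$, we have $\deg w+\deg w_1\le2\sigma+1\le\deg M_0$. Lemma 5(a) gives $w\mid w_1$, which proves the claim.

Now let $(h,h')$ be a relation of degree $e\le\sigma$ between $\ell_xM$ and $\ell_yM'$. By the claim, $(h\ell_x,h'\ell_y)=S\cdot(g,g')$ for a nonzero form $S$ of degree $e+1-\sigma\le1$. If $x,y\notin Z$, then $S$ vanishes at both $x$ and $y$. This forces $e=\sigma$ and $x=y$. ∎

Fix a multiple $A=A(\varepsilon)$ of $4$ with $A\ge16/\delta^2$, and put
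$$R=Aj,\qquad\kappa=\lfloor\delta\log_2q\rfloor,\qquad K=2^\kappa,\qquad t=3R\kappa,\qquad m=t+14R.$$
Then $\max(4,q^{\delta/2})\le K\le q^\delta$ and $m=O(j\log q)$.

**Lemma 8.** There is a set $U\subseteq D$ of size $O(j\log q)$ with the following property. For every functional $L$ of degree $m+j-1$ and rank at least $7R$, some $m$-subset $T\subseteq U$ satisfies $P_TL=0$.

*Proof.* Put $s=\lceil(m+j+1)/\delta\rceil$ and $s'=\lceil(m+j+1)/j\rceil$. Take $4s+14Rs'=O(j\log q)$ disjoint large subsets of $D$. Form $U$ by choosing one point from each, uniformly and independently. Group these points into $2s$ *pairs* and $s'$ *blocks* of size $14R$.

There are $q^{m+j}$ functionals of degree $m+j-1$. It therefore suffices to show that a fixed $L$ fails with probability at most $2q^{-(m+j+1)}$.

**Phase 1: producing many nearly unrelated contractions.** We maintain a list of functionals, which initially has the single entry $L$. Each pair $\{x,y\}$ in turn proposes to replace every entry $M$ by the two entries $\ell_xM$ and $\ell_yM$. We stop after $t$ proposals have been accepted, so all entries always have degree at least $14R$.

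With $M,M'$ independent uniform entries of the list, define
$$\Phi=\mathbb E_M\,K^{-\min(\rho(M),7R)},\qquad\Psi=\mathbb E_{M,M'}\,K^{-\sigma(M,M')}.$$
Initially $\Phi=K^{-7R}$ and $\Psi=1$. We accept a proposal if the new values $\Phi',\Psi'$ satisfy
$$\Phi'\le2\Phi,\qquad\Psi'\le\tfrac34\Psi+2K^{-R}.\tag{3}$$
Otherwise the list is unchanged. Thus $\Phi\le2^tK^{-7R}=K^{-4R}$ throughout.

We bound the probability of a rejection, conditional on the past. The next pair meets any given set of at most $7R$ points with probability at most
$$p=14Rq^{-1/2-\delta}=O(q^{-3\delta}).$$

Consider $\Phi$ first. By Lemma 5(b), the two successors of an entry $M$ have the same weight as $M$, unless $\rho(M)\le7R$ and the pair contains a zero of its minimal annihilator. In that case the weight grows by a factor of at most $K$. Hence $\Phi'\le\Phi+\Delta$, where $\Delta\ge0$ and $\mathbb E\Delta\le pK\Phi$.

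For $\Psi$, divide the couples $(M,M')$ into three classes.

* The couples in which one rank is at most $2R+1$ have proportion at most $2K^{2R+1}\Phi\le K^{-R}$. Their successors contribute at most $K^{-R}$ to $\Psi'$.
* By (2), the successors of couples with $\sigma>R$ contribute at most $K^{-R}$.
* Lemma 7 applies to every other couple. If $\{x,y\}$ avoids the set $Z$ of that couple, its four successors have mean weight at most $(\frac12+\frac1{2K})K^{-\sigma}\le\frac58K^{-\sigma}$. Otherwise their mean weight is at most $K\cdot K^{-\sigma}$, by (2).

Hence $\Psi'\le\frac58\Psi+2K^{-R}+\Delta'$, where $\Delta'\ge0$ and $\mathbb E\Delta'\le pK\Psi$. By Markov's inequality, the proposal is rejected with probability at most $pK+8pK\le q^{-\delta}/4$.

Since $s\ge t$, failure to obtain $t$ acceptances requires at least $s$ rejections. This has probability at most
$$\binom{2s}{s}(q^{-\delta}/4)^s\le q^{-(m+j+1)}.$$
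After $t$ acceptances, (3) and the inequality $(3/4)^3<1/2$ give
$$\Psi\le(3/4)^t+8K^{-R}\le9K^{-R}.$$
So the proportion of couples with $\sigma<R/2$ is at most $9K^{-R/2}$.

**Phase 2: annihilating one entry.** Fix a list produced by a successful Phase 1. Its entries have degree $14R+j-1$. Each is of the form $P_{T_0}L$, where $T_0$ consists of $t$ points taken from the pairs.

For a block $W$, let $\zeta$ be the proportion of entries $M$ with $P_WM=0$. Orthogonality of characters gives
$$\zeta-q^{-j}=q^{-j}\,\mathbb E_M\sum_{0\ne g\in V_{j-1}}\psi\bigl((gM)(P_W)\bigr).$$
Squaring this identity produces the terms $\psi((gM+g'M')(P_W))$ with $g,g'\ne0$. If $\sigma(M,M')\ge R/2$, then $gM+g'M'$ has rank at least $R/2-j+1\ge R/4$, by (2). Applying Lemma 6 with $R/4$ in place of $R$, we obtain
$$\mathbb E_W(\zeta-q^{-j})^2\le2q^{-\delta^2R/4}+9K^{-R/2}\le11q^{-4j}.$$
Thus $\Pr(\zeta=0)\le11q^{-2j}\le q^{-j}$.

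The blocks are independent, so they all have $\zeta=0$ with probability at most $q^{-js'}\le q^{-(m+j+1)}$. If some block has $\zeta>0$, then $T=T_0\cup W$ works for a suitable $T_0$. ∎

**Proposition 9.** If $k\ge Cj\log q$ with $C=C(\varepsilon)$ large, and $\rho(u)\ge7R$, then $\operatorname{ex}(u)\ge j$.

*Proof.* Put $L=L_u$ and note that $r-1\ge14R-2$.

Suppose first that $r-j\le m$. Form $T$ by choosing one random point from each of $r-j$ disjoint large subsets of $D$. For $0\ne g\in V_{j-1}$ we have $\rho(gL)\ge R$. So Lemma 6 gives
$$\Pr(P_TL=0)=q^{-j}\sum_{g\in V_{j-1}}\mathbb E\,\psi\bigl((gL)(P_T)\bigr)\ge q^{-j}-2q^{-\delta^2R}>0.$$

Now suppose that $r-j>m$, and take $U$ from Lemma 8. Contract $L$ successively by $r-j-m$ distinct points of $D\setminus U$, keeping the rank at least $7R$. This is possible: at each step Lemma 5(b) forbids at most $7R$ points, while at least $k-|U|>7R$ unused points remain. The resulting functional has degree $m+j-1$, and Lemma 8 supplies $m$ further points that annihilate it.

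In both cases (1) completes the proof. ∎

## 5. Words of small rank

Let $L=L_u$ have rank $\rho$ with $2\le\rho\le7R$, and let $B$ be a minimal annihilator. Then
$$\rho\sqrt q/n=O(q^{-2\delta}),\qquad\rho^2/n=o(1).$$
The condition $P_TL=0$ is invariant under linear changes of variables, so we may assume that $Y\nmid B$. Put
$$\mathcal A=F[X]/(B(X,1)),\qquad G=\mathcal A^*/F^*,\qquad D^\circ=\{x\in D:B(x)\ne0\}.$$
For a form $P$ coprime to $B$, let $[P]\in G$ be the class of $P(X,1)$.

Let $\tau:\mathcal A\to F$ take the coefficient of $X^{\rho-1}$ in the reduced representative. The pairing $\tau(yz)$ is nondegenerate, and $L$ factors through the surjection $V_{r-1}\to\mathcal A$. So there is $c\in\mathcal A$ with
$$L(P)=\tau(cP(X,1)).$$
The element $c$ is a unit, since otherwise a proper divisor of $B$ would annihilate $L$.

Suppose that $\rho\ge j+1$, that $T\subseteq D^\circ$ has size $r-j$, and that $Q\in V_{\rho-1-j}$ is coprime to $B$. Then
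$$c\,[P_T]=[Q]\text{ in }G\quad\Longrightarrow\quad P_TL=0,\tag{4}$$
because $Q(X,1)g(X,1)$ has degree at most $\rho-2$ for every $g\in V_{j-1}$.

**Character sums.** For a character $\chi$ of $G$, put $\chi(P)=\chi([P])$ if $P$ is coprime to $B$, and $\chi(P)=0$ otherwise. If $\chi\ne1$, its Dirichlet $L$-function is
$$(1-z)\prod_{i=1}^{\rho-2}(1-\alpha_iz),\qquad|\alpha_i|\le\sqrt q,$$
by Weil's theorem [14, Chapters 4 and 9]. The factor $1-z$ is present because $\chi$ is trivial on $F^*$. Points of the projective space $\mathbb PV_e$ correspond to monic polynomials of degree at most $e$. Hence
$$\Bigl|\sum_{Q\in\mathbb PV_e}\chi(Q)\Bigr|\le(\rho\sqrt q)^e\qquad(\chi\ne1).\tag{5}$$

For $E\subseteq D^\circ$ put $\mu_E(\chi)=|E|^{-1}\sum_{x\in E}\chi(\ell_x)$. Let $\Gamma$ be any set of characters, and consider the vectors $(\chi(\ell_x))_{x\in\mathbb P^1}$ for $\chi\in\Gamma$. Their Gram matrix has diagonal entries at most $q+1$. By (5), its other entries have absolute value at most $\rho\sqrt q$. As in the Halász–Montgomery method, bounding the norm of this matrix gives
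$$\sum_{\chi\in\Gamma}|\mu_E(\chi)|^2\le\frac{q+1+|\Gamma|\rho\sqrt q}{|E|}.\tag{6}$$

Suppose that $|E|\ge n/4$, and take $\Gamma=\{\chi:|\mu_E(\chi)|^2\ge q^{-\delta}\}$. Since $\rho\sqrt q/|E|\le q^{-\delta}/2$, inequality (6) yields $\sum_\Gamma|\mu_E(\chi)|^2\le9q/n$. There are at most $q^\rho$ other characters. Thus, for $0<\theta\le1$ and $i\ge3\rho/\delta$,
$$\sum_{\chi:\ |\mu_E(\chi)|\le\theta}|\mu_E(\chi)|^i\le\frac{9q}{n}\,\theta^{i-2}+\frac1q.\tag{7}$$

**Lemma 10.** Put $b=\lceil50\rho/\delta\rceil$. Let $\gamma\in G$, and let $h$ be an integer with $b<h<|D^\circ|-b$.

(a) For every $e\ge1$ there are an $h$-subset $T\subseteq D^\circ$ and a form $Q\in V_e$ coprime to $B$ such that $\gamma[P_T]=[Q]$.

(b) Suppose that $n\ge2q/5$, and that $\chi(\ell_x)$ is nonconstant on $D^\circ$ for every character $\chi$ of order two. Then $\gamma[P_T]=1$ for some $h$-subset $T\subseteq D^\circ$.

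*Proof.* By passing to complements in $D^\circ$ and changing $\gamma$, we may assume $h\le|D^\circ|/2$. In (a) this may replace $[Q]$ by $[Q]^{-1}$, which does not affect the argument.

(a) Fix any $h-b$ points of $T$ and absorb their product into $\gamma$. Let $E$ be the rest of $D^\circ$, so that $|E|\ge n/4$. Choose $x_1,\dots,x_b\in E$, and $Q\in\mathbb PV_e$ coprime to $B$, independently and uniformly.

There are at least $q^e(1-\rho/q)\ge q^e/2$ choices for $Q$. So (5) gives $|\mathbb E\chi(Q)|\le2\rho/\sqrt q$ for $\chi\ne1$.

Let $\mathcal E$ be the event $\gamma\prod_i[\ell_{x_i}]=[Q]^{\pm1}$, with the required sign. Condition on arbitrary values of any two of the $x_i$. By orthogonality and (7), the conditional probability of $\mathcal E$ is
$$\frac1{|G|}\Bigl(1+O\Bigl(\frac\rho{\sqrt q}\sum_\chi|\mu_E(\chi)|^{b-2}\Bigr)\Bigr)=\frac{1+O(\rho\sqrt q/n)}{|G|}=\frac{1+o(1)}{|G|}.$$
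Hence $\Pr(\mathcal E)=(1+o(1))/|G|$. The probability that $\mathcal E$ holds and two of the $x_i$ coincide is $O(b^2/n)/|G|=o(1/|G|)$. So there is a solution with distinct $x_i$.

(b) Let $\chi,\chi'$ be distinct nontrivial characters. Applying (6) to $\Gamma=\{1,\chi,\chi'\}$ gives
$$|\mu_{D^\circ}(\chi)|^2+|\mu_{D^\circ}(\chi')|^2\le3/2+o(1).$$
So at most one nontrivial character $\xi$ has $|\mu_{D^\circ}(\xi)|>0.9$. If $\xi$ exists, it equals its conjugate and hence has order two. In that case choose $y,z\in D^\circ$ with $\xi(\ell_y)\ne\xi(\ell_z)$. If it does not exist, choose any distinct $y,z\in D^\circ$ and ignore $\xi$ below.

Let $T_0$ be a random $(h-b-1)$-subset of $D^\circ\setminus\{y,z\}$, and let $E$ be its complement in that set. Then $|E|\ge n/4$. By Hoeffding's inequality for sampling without replacement [11], each character $\chi$ satisfies $|\mu_E(\chi)-\mu_{D^\circ}(\chi)|\le0.05$ except with probability $\exp(-\Omega(n))$. Since $|G|\le q^\rho=\exp(o(n))$, we can fix $T_0$ so that
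$$|\mu_E(\chi)|\le0.95\qquad(\chi\ne1,\xi).$$

Add one of $y,z$ to $T_0$ and absorb the product over this set into $\gamma$. Make the choice so that $\xi(\gamma)\mu_E(\xi)^b\ge0$. For independent uniform $x_1,\dots,x_b\in E$, orthogonality and (7) give
$$|G|\Pr\Bigl(\gamma\prod_i[\ell_{x_i}]=1\Bigr)\ge1-\sum_{\chi\ne1,\xi}|\mu_E(\chi)|^b\ge\frac12.\tag{8}$$
Conditional on the values of two of the $x_i$, this event has probability $O(1/|G|)$, by (7) with $\theta=1$. Coincidences are therefore negligible, as in (a). ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Let $\rho=\rho(u)\ge j+2$. If $\rho\ge7R$, apply Proposition 9.

Otherwise $b=O(j)$. For large $C$, hypothesis (H) gives $r-j>b$ and $|D^\circ|-(r-j)\ge k-\rho>b$. Apply Lemma 10(a) with $h=r-j$, $e=\rho-1-j$ and $\gamma=c$. Then (4) and (1) give $\operatorname{ex}(u)\ge j$.

For the last assertion, let $D\subseteq F$ and let $u$ be a polynomial of degree $k+d<n$. The least power of $Y$ that annihilates $L_u$ is $Y^{d+1}$. If $\rho+d+1\le r$, Lemma 5(a) shows that the minimal annihilator is a power of $Y$, so $\rho=d+1$. Hence $\rho\ge\min(d+1,r-d)$ in every case. This is at least $j+2$ in the stated range. ∎

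### Proof of Theorem 2

Suppose that $\rho(u)=j+1$. By (5), a character of order two takes each of the values $\pm1$ on at most
$$(q+1+\rho\sqrt q)/2=(1/2+o(1))q$$
of the forms $\ell_x$. It is therefore nonconstant on $D^\circ$. Lemma 10(b), together with (4) for $Q=1$, gives $\operatorname{ex}(u)\ge j$. With Theorem 1 this shows that
$$\rho(u)\ge j+1\ \Longrightarrow\ \operatorname{ex}(u)\ge j.\tag{9}$$
The same holds with $j-1$ in place of $j$, trivially so if $j=1$.

Now let $\rho=\rho(u)\le j$, and let $B$ be the denominator. If $B\mid P_D$, then $\operatorname{ex}(u)\ge r-\rho\ge j$. If $B\nmid P_D$, then Lemma 5(a) shows that $P_TL_u\ne0$ for every $(r-\rho)$-subset $T$ of $D$. Thus $\operatorname{ex}(u)\le\rho-1$.

It follows that $\operatorname{ex}(u)=j-1$ forces $\rho=j$ and $B\nmid P_D$. Conversely, these two conditions give $\operatorname{ex}(u)\le j-1$, and (9) for $j-1$ gives equality. ∎

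### Proof of Theorem 3

A word of rank $0$ is a codeword. A word of rank $1$ with denominator $\ell_a$ is within distance $1$ of the code if $a\in D$, and is a standard deep hole otherwise. So it suffices to show that $\operatorname{ex}(u)=0$ implies $\rho(u)\le1$. Assume that $\operatorname{ex}(u)=0$.

**Part 1.** Take $\varepsilon=1/4$ and $j=1$, and let $C_0$ be a large absolute constant.

*Rank at least three.* Theorem 1 excludes this if $r\ge C_0$. Suppose that $5\le r<C_0$. By Lemma 5(b), we can contract $L_u$ by $r-5$ distinct points of $D$ while keeping the rank at least $3$. The result $L'$ has degree $4$. By Lemma 5(c), the form $L'(PQ)$ on $V_2$ is nondegenerate.

Split the unused points of $D$ into two nearly equal parts. Let $\mathcal P$ consist of the nonzero scalar multiples of the $P_T$, where $T$ is a two-point subset of the first part. Define $\mathcal Q$ in the same way from the second part. Both sets have size $\Omega(q^3)$. By the operator norm bound in the proof of Lemma 6, the number of $(P,Q)\in\mathcal P\times\mathcal Q$ with $L'(PQ)=0$ is at least
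$$|\mathcal P||\mathcal Q|/q-q^{3/2}\sqrt{|\mathcal P||\mathcal Q|}>0.$$
This contradicts (1).

*Rank two.* The denominator $B$ has at most one zero in $D$, since otherwise $u$ is within distance $2$ of the code. The map $x\mapsto[\ell_x]$ is a bijection from the non-zeros of $B$ in $\mathbb P^1$ onto $G$.

If $B$ has no zero in $\mathbb P^1$, then $|G|=q+1$ and $|D^\circ|=n$. Otherwise $|G|\le q$ and $|D^\circ|\ge n-1$. In both cases $|D^\circ|>|G|/2$, so no character of order two is constant on $D^\circ$. For $r\ge C_0$, Lemma 10(b) and (4) give a contradiction.

For $5\le r<C_0$, repeat the proof of Lemma 10(b) with $h=r-1$ and $b=3$. Now $|E|=|D^\circ|-O(1)$, so Parseval's identity gives
$$\sum_{\chi\ne1}|\mu_E(\chi)|^2=|G|/|E|-1\le1+o(1).$$
The middle expression in (8) is therefore at least $0.05-o(1)$. So there are $\Omega(q^2)$ solutions $(x_1,x_2,x_3)$. Any two coordinates determine the third, so only $O(q)$ solutions have a repeated coordinate. Again (4) gives a contradiction.

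**Part 2.** By Part 1 we may assume $k\le C\log q$. As in [5, 12, 23], we treat small dimensions with arcs. An *arc* in $\mathrm{PG}(i,q)$ is a set of points any $i+1$ of which are independent. We use the following published results for large $q$.

* For odd $q$, an arc in $\mathrm{PG}(2,q)$ with more than $q-\sqrt q/4+7/4$ points lies on a nonsingular conic (Segre [15]; see [10, Chapter 10]).
* For even $q$, an arc in $\mathrm{PG}(3,q)$ with more than $q-\sqrt q/2+9/4$ points lies in an arc of $q+1$ points (Storme–Thas [19]).
* For even $q$, every arc of $q+1$ points in $\mathrm{PG}(3,q)$ is projectively equivalent to
$$\mathcal K_\nu=\{(1:z:z^\nu:z^{\nu+1}):z\in F\}\cup\{(0:0:0:1)\},$$
where $\nu=2^i<q$ and $\gcd(i,\log_2q)=1$ (Casse–Glynn [4]).

Put $k_0=2$ for odd $q$ and $k_0=3$ for even $q$. Choose $D'\subseteq D$ of size $r+k_0$. Choose a word $u'$ on $D'$ whose syndrome for $\mathrm{RS}(D',k_0)$ is $L_u$. By (1), $u'$ has excess $0$.

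For $x\in D'$, form the point of $\mathrm{PG}(k_0,q)$ whose coordinates are the values at $x$ of $X^{k_0-1},\dots,Y^{k_0-1}$ and $u'$. These points and $O=(0:\dots:0:1)$ form an arc. It has at least $q-\sqrt q/5-C\log q$ points. For odd $q$ it therefore lies on a conic.

For even $q$ it lies in a copy of some $\mathcal K_\nu$. Substituting $z^{q/\nu}$ for $z$ shows that $\mathcal K_\nu$ and $\mathcal K_{q/\nu}$ are equivalent, so we may assume $\nu\le\sqrt q$. The group $\mathrm{PGL}_2(F)$ acts transitively on $\mathcal K_\nu$ through $g\otimes g^{(\nu)}$, where $g^{(\nu)}$ is the entrywise power. So we may assume that $O$ corresponds to $(0:0:0:1)$.

By construction, our arc projects from $O$ into a conic. Hence more than $2\nu$ of the points $(1:z:z^\nu)$ lie on a conic. This is impossible for $\nu\ge4$, because the monomials $1,z,z^2,z^\nu,z^{\nu+1},z^{2\nu}$ are then distinct. So $\nu=2$, and the arc lies on a twisted cubic.

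In both cases the arc lies on a normal rational curve of degree $k_0$ through $O$. Projection from $O$ maps this curve isomorphically onto a line or a conic. The image is the curve $(X^{k_0-1}:\dots:Y^{k_0-1})$, since the two share more than four points. The original curve therefore has a parametrization
$$(\ell X^{k_0-1}:\dots:\ell Y^{k_0-1}:H),\qquad0\ne\ell\in V_1,\quad H\in V_{k_0}.$$
Thus $\ell u'=H$ on $D'$, and $\rho(u)=\rho(u')\le1$. ∎

## 7. Sharpness

**The exponent $1/2$.** Let $q=q_0^2$, $D=\mathbb F_{q_0}$ and $\omega\in F\setminus D$. For $1\le d<r$ consider $u=x^k+\omega x^{k+d}$. Every codeword has the form $g_0+\omega g_1$, with $g_0,g_1$ over $\mathbb F_{q_0}$ of degree less than $k$. Agreement with $u$ at $x$ forces $g_0(x)=x^k$, which holds at no more than $k$ points. So $u$ is a deep hole.

As shown in the proof of Theorem 1, its rank is at least $\min(d+1,r-d)$. This can be about $r/2$, so Theorem 1 fails for $n=\sqrt q$.

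**The bound $q/2+1$.** We use the classical construction from a subgroup of index two, in the notation of Section 5. Let $B$ be an irreducible quadratic form if $q$ is odd, and let $B=X^2$ if $q$ is even. Then $G$ has order $q+1$ or $q$ respectively, so it has a subgroup $G_0$ of index two.

Let $D$ consist of the points $x$ with $[\ell_x]\in G_0$, together with $0$ if $q$ is even. Then $n=\lfloor q/2\rfloor+1$. Take a unit $c$ whose class is outside $G_0$. For any $3\le r<n$, the syndrome $L(P)=\tau(cP(X,1))$ has rank two.

For an $(r-1)$-subset $T\subseteq D$, the element $cP_T(X,1)$ is either a unit with class outside $G_0$ or a nonzero nonunit. In neither case does it lie in $\ker\tau=F$. By (1), $L$ is the syndrome of a nonstandard deep hole. So the length condition in Theorem 3(1) cannot be weakened.
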